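\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,slashed}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newcommand{\scri}{\mathscr I}
\newcommand{\Lie}{\pounds}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\pd}{\partial}
\newcommand{\gd}{\bar\partial}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathsf D}
\newcommand{\sphi}{\slashed{\varphi}}

\title{Matching of all BMS charges across spatial infinity\\ from initial data in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

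\begin{document}
\maketitle

\begin{abstract}
We prove that the Bondi-Metzner-Sachs (BMS) charges on past and future null infinity match at spatial infinity in the development of any vacuum initial data whose leading terms obey the Regge-Teitelboim parity conditions and whose remainders decay faster by an arbitrarily small power. The Lorentz charges on both null infinities converge to the ADM angular momentum and center of mass. Earlier derivations of this matching postulate regularity conditions or asymptotic expansions for the spacetime. Here everything that is needed is derived from the data and the nonlinear Einstein equation. The data need not be small, peeling is not required, and the magnetic part of the Weyl tensor at spatial infinity need not vanish.
\end{abstract}

\tableofcontents

\section{Introduction}

An asymptotically flat spacetime has one Bondi-Metzner-Sachs (BMS) group at past null infinity $\scri^-$ and another at future null infinity $\scri^+$. Strominger \cite{Strominger} conjectured that the antipodal map identifies the two groups at spatial infinity $i^0$, and that identified generators have equal charges there. It is this matching that turns the separate balance laws on $\scri^\pm$ into conservation laws for gravitational scattering.

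Using the Ashtekar-Hansen completion \cite{AH}, the matching was shown for the $4$-momentum in \cite{AMA}, for the supermomenta by Prabhu \cite{Prabhu}, and for the Lorentz charges by Prabhu and Shehzad \cite{PS}. The last result has several hypotheses. They include peeling, the vanishing of the leading magnetic Weyl tensor $\boldsymbol B_{ab}$ at $i^0$, a reflection property of its subleading part, and the continuity of certain curvature components where null and spatial infinity meet. Its authors left open whether a large class of initial data evolves to such spacetimes, and whether the Lorentz charges still match when peeling fails or $\boldsymbol B_{ab}\ne0$.

Later work has changed the hypotheses but not their nature. Ashtekar and Khera \cite{AK} relate the angular momenta at null and spatial infinity for a class of conformal completions. Matched Bondi-Sachs and Beig-Schmidt expansions are used in \cite{CNP,CGW,BC}. The most general results of this kind are those of Comp\`ere and Robert \cite{CR1,CR2}, which allow tails, a violation of peeling and magnetic shear, and also cover super-Lorentz charges. They assume polyhomogeneous expansions at $\scri^\pm$ and $i^0$, and state that these are not derived from initial data. Results that do start from data include the matching of supermomenta in linearized gravity \cite{Troessaert} and on Friedrich's cylinder \cite{MPV}, and the convergence of the Bondi mass to the ADM mass for data that are Schwarzschild at leading order \cite{HV,HL}. Bieri \cite{Bieri} showed that angular momentum can be defined at $\scri^+$ for a class of data with anisotropic mass. We know of no proof, from a general class of Cauchy data, that the Lorentz charges match.

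The goal of this paper is to give such a proof (Theorem~\ref{thm:main}). Our only hypothesis is that the data have the Regge-Teitelboim form \cite{RT}: a $1/r$ term of definite parity and a remainder $O(r^{-1-\epsilon})$, for any $\epsilon>0$. The remainder need not have an expansion. We construct Bondi-Sachs coordinates near $i^0$ on both null infinities, show that all BMS charges exist, and show that they match. The angular momentum aspect need not exist in these spacetimes, but its integrals against the Lorentz generators do.

The continuity assumptions of \cite{PS} are replaced by a flux computation. The Lorentz charge on a cross-section of $\scri^+$ differs from the ADM integral by a flux through the null cone joining that cross-section to the initial slice. This flux is scale invariant at leading order, so it does not decay as the cone recedes to $i^0$. We show that its limit is the symplectic product of the leading $1/r$ field with its own Lorentz transform. In a suitable BMS frame the leading fields contain each representation of $O(3)$ at most once, up to gauge, and the product then vanishes by Schur's lemma.

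In \S\ref{sec:setup} we define the data and the charges and state the theorem. The leading field is studied in \S\ref{sec:leading} and is used to fix the BMS frames in \S\ref{sec:frame}. The charges are matched in \S\ref{sec:matching}, and \S\ref{sec:disc} discusses the scope of the result. The appendices contain the estimates for the nonlinear evolution, the construction of Bondi-Sachs coordinates and a calculation in those coordinates.

\begin{center}* * *\end{center}

We write $x^\mu=(t,\vec x)$, $r=|\vec x|$, $\hat x=\vec x/r$, and
\begin{equation}
u=t-r,\qquad z=-u/r,\qquad n^\mu=(1,\hat x).
\end{equation}
The Minkowski metric is $\eta$, the reflection $x\mapsto-x$ is $\iota$, and the antipodal map of the sphere is $\Upsilon$. The unit sphere has coordinates $\theta^A$, metric $s_{AB}$ and connection $D_A$, and $\oint$ is the integral over it. The derivatives $\pd_u,\pd_r$ refer to the coordinates $(u,r,\theta^A)$. Thus $\pd_\mu=-n_\mu\pd_u+\gd_\mu$, where $\gd_\mu$ is a combination of $\pd_r$ and $r^{-1}D_A$. Spacetime tensors are measured by their Cartesian components, and tensors on the sphere by $s_{AB}$.

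For a field on a spacetime region, $\phi=O(w)$ means that $|Z^I\phi|\le Cw$ for all products $Z^I$ of boundedly many of the vector fields $u\pd_u$, $r\pd_r$ and the rotations. On $0\le t<r$ the Lorentz and scaling generators may be used instead, since each family is a combination of the other with coefficients smooth in $(z,\hat x)\in[0,1]\times S^2$. The number of derivatives can be prescribed at the outset, and each of the finitely many steps below loses a fixed number. Constants may depend on the data.

\section{Relating past and future null infinity: data and charges}\label{sec:setup}

\paragraph*{The initial data:}
The extrinsic curvature $K_{ij}$ is half the Lie derivative of the induced metric $\gamma_{ij}$ along the future unit normal.

\begin{definition}[Regge-Teitelboim data]\label{def:RT}
A smooth solution of the vacuum constraints on $\{r>R_0\}\subset\mathbb R^3$ is a set of \emph{Regge-Teitelboim data} if, for some $0<\epsilon<1$,
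\begin{equation}\label{eq:data}
\gamma_{ij}=\delta_{ij}+\frac{\gamma^{(1)}_{ij}(\hat x)}{r}+O(r^{-1-\epsilon}),\qquad
K_{ij}=\frac{K^{(1)}_{ij}(\hat x)}{r^2}+O(r^{-2-\epsilon}).
\end{equation}
Here $\gamma^{(1)}_{ij}$ is smooth and even in $\hat x$, $K^{(1)}_{ij}$ is smooth and odd, and each derivative of a remainder gains a factor $1/r$.
\end{definition}

Nothing is assumed about the interior, which may contain matter or black holes.

\paragraph*{Charges at spatial infinity:}
Let $\xi$ be a Lorentz Killing field of $\eta$ and put $H_{ij}=\gamma_{ij}-\delta_{ij}$. The ADM charge \cite{RT,BOM} is $\Q^0[\xi]=\lim_{r\to\infty}\Q^0[\xi;r]$, where
\begin{equation}\label{eq:ADM}
\Q^0[\xi;r]=\frac{r^2}{16\pi}\oint\hat x^i\Big[\xi^0(\pd_jH_{ij}-\pd_iH_{jj})+H_{jj}\pd_i\xi^0-H_{ij}\pd_j\xi^0+2(K_{ij}-K_{ll}\delta_{ij})\xi^j\Big].
\end{equation}
By the constraints, the divergence of the bracket is an odd function homogeneous of degree $-3$, plus $O(r^{-3-\epsilon})$. So the limit exists and is approached at the rate $r^{-\epsilon}$. Rotations give the angular momentum and boosts the center of mass, with the sign convention in which $\pd_t$ gives the energy.

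\paragraph*{Charges at null infinity:}
In retarded Bondi-Sachs coordinates the metric is
\begin{equation}\label{eq:Bondi}
g=-\Big(1-\frac{2m}r\Big)e^{2\beta}du^2-2e^{2\beta}du\,dr+r^2q_{AB}(d\theta^A-U^Adu)(d\theta^B-U^Bdu),
\end{equation}
where $q=s\exp c$ with $c_{AB}$ symmetric and trace-free. Put $W_A=r^4e^{-2\beta}q_{AB}\pd_rU^B$, and let $\hat D$ and $\hat R$ be the connection and scalar curvature of $q$. The vacuum equation implies the radial equations \cite{MW}
\begin{subequations}\label{eq:radial}
\begin{align}
\pd_r\beta&=\tfrac r{16}q^{AC}q^{BD}\pd_rq_{AB}\,\pd_rq_{CD},\label{eq:rad-beta}\\
\pd_rW_A&=2r^4\pd_r(r^{-2}D_A\beta)-r^2q^{BC}\hat D_B\pd_rq_{AC},\label{eq:rad-W}\\
2-4\pd_rm&=r^{-2}\pd_r(r^4D_AU^A)+e^{2\beta}\big[\hat R-2\hat D^2\beta-2|\hat D\beta|_q^2-\tfrac12r^{-4}|W|_q^2\big].\label{eq:rad-m}
\end{align}
\end{subequations}
The mass aspect and the shear are $M=\lim_{r\to\infty}m$ and $C_{AB}=\lim_{r\to\infty}rc_{AB}$. Advanced coordinates $(v,r,\theta^A)$ are defined by putting $u=-v$ in \eqref{eq:Bondi}. We mark quantities at $\scri^\pm$ by $\pm$ when necessary.

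A BMS generator is given by a function $T$ and a conformal Killing field $Y^A$ on the sphere. With $\psi=D_AY^A$, it is $f\pd_u+Y^A\pd_A$ with $f=T+\frac u2\psi$ on $\scri^+$, and $f\pd_v+Y^A\pd_A$ with $f=T+\frac v2\psi$ on $\scri^-$. Its charge on a cross-section of constant $u$ or $v$ is
\begin{equation}\label{eq:charge}
\Q^\pm[T,Y]=\frac1{16\pi}\lim_{r\to\infty}\oint\Big[4fM\pm\Big(Y^AW_A-\tfrac1{16}\psi|C|^2\Big)\Big].
\end{equation}
When peeling holds, the angular momentum aspect $N_A$ of \cite{FN} satisfies
\[
W_A=rD^BC_{AB}+2N_A-\tfrac3{16}D_A|C|^2-\tfrac12C_{AB}D_CC^{BC}+o(1).
\]
The first term integrates to zero against $Y^A$, and \eqref{eq:charge} becomes Eq.~(3.5) of \cite{FN}. This is the Wald-Zoupas charge \cite{WZ,GPS}, which is the charge used in \cite{PS}. In \eqref{eq:charge} the integral is taken before the limit, so $N_A$ is not needed.

The Lorentz Killing field of $\eta$ that corresponds to $Y^A$ is
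\begin{equation}\label{eq:xi}
\xi=f\pd_u+\big(Y^A-r^{-1}D^Af\big)\pd_A-\big(\tfrac r2\psi+f\big)\pd_r,\qquad f=\tfrac u2\psi .
\end{equation}

\paragraph*{The matching theorem:}
We can now state the result.

\begin{thm}\label{thm:main}
Let $(\gamma,K)$ be Regge-Teitelboim data and let $k\ge4$. For some $R$, the maximal vacuum development has retarded Bondi-Sachs coordinates of class $C^k$ on $\{u\le-R,\ r\ge10|u|\}$, and advanced ones on $\{v\ge R,\ r\ge10v\}$, with the following properties.
\begin{enumerate}
\item The mass aspect, the shear and all the charges \eqref{eq:charge} exist on each cross-section.
\item As $u\to-\infty$ and $v\to+\infty$,
\[
(M^+,C^+)\to(M_0,C_0),\qquad (M^-,C^-)\to(\Upsilon^*M_0,\Upsilon^*C_0).
\]
The limits depend linearly on $(\gamma^{(1)},K^{(1)})$, and $C_0$ is purely magnetic: $D^AD^BC_{0\,AB}=0$.
\item For every smooth $T$ and every conformal Killing field $Y$, with $\xi$ given by \eqref{eq:xi},
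\begin{equation}\label{eq:main}
\lim_{u\to-\infty}\Q^+[T,Y]=\lim_{v\to+\infty}\Q^-[\Upsilon^*T,\Upsilon^*Y]=\frac1{4\pi}\oint TM_0+\Q^0[\xi].
\end{equation}
\end{enumerate}
The limits in (2) and (3) are approached at the rate $|u|^{-\sigma}$ or $v^{-\sigma}$, where $\sigma>0$ depends only on $\epsilon$.
\end{thm}

Lorentz charges depend on the BMS frame, including its origin. The frames in the theorem are fixed in \S\ref{sec:frame} by the leading terms of the data. No parameter is adjusted to the value of $\Q^0[\xi]$, which is carried by the remainders.

\section{The leading field at spatial infinity}\label{sec:leading}

In this section we work with the linearized Einstein equation on $\mathcal X=\{|t|<r\}$. A tensor field is called \emph{invariant} if $\iota$ preserves it. For a metric perturbation this means $h_{\mu\nu}(-x)=h_{\mu\nu}(x)$, and for a vector field it means $\zeta^\mu(-x)=-\zeta^\mu(x)$. Lorentz generators are invariant.

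A field is \emph{regular of degree $d$} if, for small $z$, its Cartesian components are $r^dF(z,\hat x)$ with $F$ smooth up to $z=0$. Differentiation preserves regularity and lowers the degree by one. The derivatives $\gd$ also preserve vanishing at $z=0$.

\subsection{Behaviour at null infinity}

\begin{lemma}\label{lem:gauge}
Let $h$ be a linearized solution that is regular of degree $-1$, with $h_{\mu\nu}n^\mu n^\nu=O(z/r)$, and let $T$ be a smooth function on the sphere. There is a vector field $\zeta$, regular of degree $0$ and with $\zeta^u=T$ at $z=0$, such that $h+\Lie_\zeta\eta$ is in linearized Bondi gauge with $\beta=0$. Changing $T$ from zero changes the shear by the trace-free part of $-2D_AD_BT$. If $T=0$ and both $h_{\mu\nu}n^\nu$ and $\tr h$ are $O(z/r)$, then $\zeta=O(z)$.
\end{lemma}

\begin{proof}
The conditions that the $rr$ and $rA$ components and the angular trace vanish are solved by
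\[
\zeta^u=T-\frac12\int_r^\infty h_{rr}\,dr,\qquad
\zeta_A=-\int_r^\infty\frac{D_A\zeta^u-h_{rA}}{r^2}\,dr,\qquad
\zeta^r=-\frac r2D_A\zeta^A-\frac{s^{AB}h_{AB}}{4r},
\]
where $\zeta_A=s_{AB}\zeta^B$. These formulas give the stated properties of $\zeta$ and of the shear. The function $\beta$ of the new field is $O(1/r)$, and the linearization of \eqref{eq:rad-beta} is $\pd_r\beta=0$. Hence $\beta=0$.
\end{proof}

\begin{definition}\label{def:adm}
A smooth invariant linearized solution $h$ on $\mathcal X$ is \emph{admissible} if
\begin{enumerate}
\item its linearized curvature is homogeneous of degree $-3$;
\item it is regular of degree $-1$, with $h_{\mu\nu}x^\nu=O(z)$ and $\tr h=O(z/r)$ for small $z$;
\item its shear $C[h]_{AB}=\lim_{z\to0}r^{-1}h_{AB}$ is magnetic.
\end{enumerate}
It is \emph{trivial} if, in addition, $h=\Lie_\zeta\eta$ where $\zeta$ is invariant, regular of degree $0$, and $O(z)$ for small $z$.
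\end{definition}

Since $x^\mu/r=n^\mu+O(z)$, Lemma~\ref{lem:gauge} with $T=0$ applies to an admissible field. We use it to define the mass aspect $M[h]$, a smooth function on the sphere. In Bondi gauge, the linearization of \eqref{eq:rad-W} and regularity give
\begin{equation}\label{eq:linasym}
c_{AB}=\frac{C_{AB}+O(z)}r,\qquad U_A=-\frac{D^BC_{AB}+O(z)}{2r^2},\qquad m=M+O(z).
\end{equation}

Admissible fields form a vector space on which $O(3)$ acts. This space is also preserved by $\Lie_\xi$ for every Lorentz generator $\xi$. For conditions (1) and (2) this holds because $\xi$ commutes with scaling and is tangent to the cone $z=0$. For (3), the pullback of $h$ to that cone is $rC_{AB}$, so $C[\Lie_\xi h]=(\Lie_Y-\frac12\psi)C[h]$. This is the usual action on shears, which preserves their electric and magnetic parts.

\begin{lemma}\label{lem:leading}
Given Regge-Teitelboim data, there is an admissible $h$ with
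\begin{equation}\label{eq:hdata}
h_{ij}=\gamma^{(1)}_{ij}/r,\qquad \pd_th_{ij}=2K^{(1)}_{ij}/r^2,\qquad h_{0\mu}=0\qquad\text{at }t=0.
\end{equation}
It is homogeneous of degree $-1$ near $t=0$. For $z\le\frac14$ it is regular and in Bondi gauge. For $t\geq0$ and large $r$ it satisfies $\pd^jh=O(r^{-1-j}\log r)$, $j=0,1,2$.
\end{lemma}

\begin{proof}
For a smooth function $F$ on the sphere, with spherical harmonic components $F_\ell$, put
\begin{equation}\label{eq:Phi}
\Phi[F]=\frac1{2\pi}\oint F(\hat y)\,\delta(t-\hat y\cdot\vec x)=\frac1r\sum_\ell P_\ell(t/r)F_\ell(\hat x).
\end{equation}
This is an even solution of the wave equation on $\mathcal X$. The derivatives of the Legendre polynomials $P_\ell$ on $[-1,1]$ grow polynomially in $\ell$, so $\Phi[F]$ is regular of degree $-1$. Moreover $|P_\ell(0)|\gtrsim(\ell+1)^{-1/2}$ for even $\ell$, and $|P_\ell'(0)|\ge1$ for odd $\ell$. Hence every pair of Cauchy data $(A(\hat x)/r,\,A'(\hat x)/r^2)$ with $A$ smooth and even and $A'$ smooth and odd is that of some $\Phi[F]$.\footnote{Data of the opposite parity excite the Legendre functions $Q_\ell$, which diverge at $z=0$. This role of parity is well known; see \cite{Troessaert,HT}.}

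The data \eqref{eq:hdata} solve the linearized constraints, which are the $r^{-3}$ terms of the full constraints. Fix $\pd_th_{0\mu}$ by the harmonic gauge condition. All components then have the above parities, so the linearized solution in harmonic gauge is $\Phi[F_{\mu\nu}]$ for some $F_{\mu\nu}$. Since $\pd_\mu\Phi[F]=-\pd_t\Phi[n_\mu F]$, the gauge condition says that
\[
p_\mu=\big(F_{\mu\nu}-\tfrac12\eta_{\mu\nu}\tr F\big)n^\nu
\]
is constant on the sphere. Make the gauge transformation generated by the logarithmic translation $-\frac12p^\mu\log r$. The result is regular of degree $-1$, and its $nn$ component vanishes at $z=0$. Now apply Lemma~\ref{lem:gauge}, choosing $T$ to remove the electric part of the shear. Multiply the sum of the two gauge vector fields by a function of $z$ that equals $1$ for $z\le\frac14$ and $0$ for $z\ge\frac12$, and extend it to $t<0$ by invariance. Applying the resulting gauge transformation to $\Phi[F_{\mu\nu}]$ gives $h$.
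\end{proof}

Fix an odd smooth function $\chi$ of $t/r$ that vanishes near $0$ and equals $1$ for $z\le\frac14$. For a constant vector $\tau$, the field $\Lie_{\chi\tau}\eta$ is admissible. It vanishes near $t=0$ and for $z\le\frac14$. Adding it to $h$ translates the Bondi coordinates relative to the coordinates of the data.

\begin{lemma}\label{lem:unique}
If $h$ is admissible and $M[h]=0=C[h]$, then $h-\Lie_{\chi\tau}\eta$ is trivial for some $\tau$.
\end{lemma}

\begin{proof}
For small $z$, pass to Bondi gauge by Lemma~\ref{lem:gauge}, using a vector field $\zeta_1=O(z)$. In this gauge the linearized curvature has
\begin{equation}\label{eq:curv}
R_{urur}=-\pd_r^2(m/r),\qquad R_{urAB}=-r^2D_{[A}\pd_rU_{B]},\qquad R_{rArB}=-\tfrac r2\pd_r^2(rc_{AB}).
\end{equation}
Let $E_{ij}$ and $B_{ij}$ be the electric and magnetic parts of the curvature with respect to $\pd_t$. They are symmetric, trace-free and divergence-free, and they solve the wave equation. Therefore $x^ix^jE_{ij}$ and $x^ix^jB_{ij}$ solve the wave equation. These functions are homogeneous of degree $-1$, so each of their harmonics is $1/r$ times a solution of Legendre's equation in $t/r$. By \eqref{eq:linasym} and \eqref{eq:curv}, that solution tends to zero as $t/r\to1$. It therefore vanishes identically.

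The Bianchi identities imply that $(E_{ij}x^j,B_{ij}x^j)$ is a Maxwell field, and we have just shown that it has no radial components. Both vectors then have zero divergence and curl on each sphere, so they vanish. Thus $E$ and $B$ are trace-free tensors on the spheres with zero divergence, and they vanish too.

Now \eqref{eq:curv} gives $m=0$ and $c=0$ for small $z$. The linearized radial equations then say that $r^3U_A$ is independent of $r$ and divergence-free. It is curl-free by \eqref{eq:curv}, so $U=0$. Hence $h+\Lie_{\zeta_1}\eta=0$ for small $z$.

Since the curvature vanishes and $\mathcal X$ is simply connected, $h=\Lie_\zeta\eta$ on $\mathcal X$. By averaging we may take $\zeta$ invariant. For small $z$, $\zeta+\zeta_1$ is a Killing field. Subtract its Lorentz part from $\zeta$, and let $\tau$ be its translation part.
\end{proof}

\subsection{The symplectic product}

Define the densities
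\begin{equation}
\Theta^\mu(g;\delta g)=\sqrt{-g}\,g^{\mu\nu}g^{\alpha\beta}(\nabla_\alpha\delta g_{\beta\nu}-\nabla_\nu\delta g_{\alpha\beta}),\qquad
\N_\zeta^{\mu\nu}[g]=\sqrt{-g}\,(\nabla^\nu\zeta^\mu-\nabla^\mu\zeta^\nu),
\end{equation}
and the symplectic current $\omega^\mu(g;\delta_1g,\delta_2g)=\delta_1\Theta^\mu(g;\delta_2g)-\delta_2\Theta^\mu(g;\delta_1g)$. We omit the argument $g$ when $g=\eta$. We use the following identities \cite{IW}. For any metric, with Einstein tensor $\Ein$,
\begin{equation}\label{eq:varL}
\delta(\sqrt{-g}R)=-\sqrt{-g}\,\Ein^{\mu\nu}\delta g_{\mu\nu}+\pd_\mu\Theta^\mu .
\end{equation}
For a vacuum metric, $\pd_\nu\N^{\mu\nu}_\zeta=\Theta^\mu(g;\Lie_\zeta g)$. For linearized solutions, $\pd_\mu\omega^\mu=0$ and
\begin{equation}\label{eq:k}
\omega^\mu(h,\Lie_\zeta\eta)=\pd_\nu k^{\mu\nu}_\zeta[h],\qquad k_\zeta^{\mu\nu}[h]=\delta_h\N_\zeta^{\mu\nu}+2\zeta^{[\mu}\Theta^{\nu]}(h).
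\end{equation}

Components of densities with indices $u$ or $r$ include the Jacobian factor $r^2$, but not $\sqrt{\det s}$. Any skew density $k^{\mu\nu}$ then satisfies $\pd_r\oint k^{ur}=\oint\pd_\nu k^{u\nu}$. At $t=0$ we have $k^{ur}=r^2k^{0i}\hat x_i$, and therefore
\begin{equation}\label{eq:parity}
\oint k^{ur}=0\quad\text{at }t=0\text{, if the Cartesian components }k^{\mu\nu}\text{ are even}.
\end{equation}
For a fixed $u<0$, define the symplectic product on the cone that runs from $t=0$ to $\scri^+$:
\begin{equation}
\Omega(h_1,h_2)=\int_{|u|}^\infty dr\oint\omega^u(h_1,h_2).
\end{equation}

\begin{lemma}\label{lem:Omega}
For admissible fields, $\omega^u=O(z/r)$ for small $z$, so $\Omega$ is well defined. It is antisymmetric and $O(3)$-invariant, and it vanishes if one argument is trivial. For every Lorentz generator $\xi$,
\begin{equation}\label{eq:Linv}
\Omega(\Lie_\xi h_1,h_2)+\Omega(h_1,\Lie_\xi h_2)=0 .
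\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be admissible, and let $\zeta=O(z)$ be regular of degree $0$. The terms of $k_\zeta^{\mu\nu}[h]$ that contain $\zeta$ undifferentiated are $O(z/r^2)$. The remaining terms are twice the skew part of
\[
\big(\tfrac12\tr h\,\eta^{\nu\alpha}-h^{\nu\alpha}\big)\pd_\alpha\zeta^\mu .
\]
These are also $O(z/r^2)$, because $\pd_\alpha\zeta=n_\alpha O(1/r)+O(z/r)$ while $\tr h$ and $h^{\nu\alpha}n_\alpha$ are $O(z/r)$. Thus $k^{ur}_\zeta=O(z)$. The divergence $\pd_\nu k^{u\nu}_\zeta$ involves only the derivatives $\gd$, so $\omega^u(h,\Lie_\zeta\eta)=O(z/r)$.

By Lemma~\ref{lem:gauge}, it now suffices to estimate $\omega^u$ for two fields in Bondi gauge. For these, \eqref{eq:Thetau} and \eqref{eq:linasym} give
\[
\omega^u=\tfrac12r^2(c_2\cdot\pd_rc_1-c_1\cdot\pd_rc_2)=O(z/r).
\]

Antisymmetry and $O(3)$-invariance are immediate. For a trivial field, $\Omega(h,\Lie_\zeta\eta)$ is the difference of the values of $\oint k^{ur}_\zeta$ at $r=\infty$ and at $t=0$. The first vanishes by the estimate above, and the second by \eqref{eq:parity}.

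Finally, $\Lie_\xi\omega^\mu=-\pd_\nu(2\xi^{[\mu}\omega^{\nu]})$. So the left side of \eqref{eq:Linv} is a difference of boundary values of $\oint(\xi^u\omega^r-\xi^r\omega^u)$. At $t=0$ this vanishes by \eqref{eq:parity}. For large $r$ it is $O(z)$, since $\xi^u=O(|u|)$, $\omega^r=O(1/r)$ and $\xi^r=O(r)$.
\end{proof}

\section{Fixing the BMS frame at \texorpdfstring{$i^0$}{spatial infinity}}\label{sec:frame}

The condition that the shear be magnetic has fixed the supertranslations up to a translation. In this section we fix that translation and then transfer the frame to the nonlinear solution.

\paragraph*{The higher modes:}
Decompose an admissible field into its isotypic components under $O(3)$. Each component is admissible. The series converges in $C^\infty$ up to $z=0$, so $\Omega$ can be evaluated term by term, and different components are $\Omega$-orthogonal. Write $h=h_{\rm low}+h_{\rm high}$, where $h_{\rm low}$ is the sum of the scalar and polar vector components. The fields $\Lie_{\chi\tau}\eta$ are of the low type.

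We use the following form of Schur's lemma. An invariant bilinear form on a real irreducible representation of $O(3)$ is a multiple of the inner product. An invariant \emph{antisymmetric} form therefore vanishes on any sum of pairwise inequivalent irreducible representations.

Functions on the sphere contain each polar representation once. Magnetic shears contain each axial representation with $\ell\ge2$ once. So the space of pairs $(M,C)$ contains no representation twice. On each high component, Lemmas~\ref{lem:unique} and~\ref{lem:Omega} show that $\Omega(h_1,h_2)$ depends only on the pairs $(M,C)$ of its arguments. It therefore vanishes there. We conclude that
\begin{equation}\label{eq:high}
\Omega(h_{\rm high},h')=0\qquad\text{for all admissible }h,h' .
\end{equation}

\paragraph*{The choice of origin:}
Let $h_0$ be a spherically symmetric field given by Lemma~\ref{lem:leading} for the Schwarzschild leading terms $\gamma^{(1)}_{ij}=2\delta_{ij}$, $K^{(1)}_{ij}=0$. Let $h_i=\Lie_{\xi_i}h_0$, where the $\xi_i$ are the three boost generators. These four fields have nonzero curvature, because the Schwarzschild curvature is not boost invariant. By Lemma~\ref{lem:unique}, their mass aspects are nonzero multiples of $1$ and $\hat x_i$. Let $\mathcal W$ be the span of $h_0$ and the $h_i$.

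We call an admissible field \emph{normalized} if $h_{\rm low}$ is the sum of an element of $\mathcal W$ and a trivial field. Given any admissible $h$, there is an element of $\mathcal W$ with the same mass aspect as $h_{\rm low}$. By Lemma~\ref{lem:unique}, $h-\Lie_{\chi\tau}\eta$ is then normalized for some $\tau$. This subtraction preserves all the properties listed in Lemma~\ref{lem:leading}.

\begin{prop}\label{prop:vanish}
If $h$ is normalized, then $\Omega(h,\Lie_\xi h)=0$ for every Lorentz generator $\xi$.
\end{prop}

\begin{proof}
By \eqref{eq:Linv}, the bilinear form $b_\xi(h,h')=\Omega(h,\Lie_\xi h')$ is symmetric. It therefore vanishes when either argument is trivial or of the high type, and we may assume that $h\in\mathcal W$.

By Schur's lemma, $\Omega$ vanishes on $\mathcal W$. Rotations preserve $\mathcal W$, so the claim holds for them. For a boost $\xi_j$ and any $h'\in\mathcal W$ we have $b_{\xi_j}(h',h_0)=\Omega(h',h_j)=0$. The remaining entries $b_{\xi_j}(h_i,h_l)$ form an $O(3)$-invariant tensor of rank three, which must vanish.
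\end{proof}

From now on $h$ denotes the field of Lemma~\ref{lem:leading}, normalized in this way. We put $M_0=M[h]$ and $C_0=C[h]$. Both are linear in the leading terms of the data.

\begin{remark}
The normalization is a covariant version of the choice $u=t-r-2E\log r$ in the Schwarzschild spacetime of mass $E$. The field $h_0$ contains one free constant, the unit of length in the logarithm. The argument works for any value of it. Since $h$ is invariant, it contains opposite logarithmic translations near $\scri^+$ and $\scri^-$; compare \cite{CGW}.
\end{remark}

\paragraph*{The nonlinear solution:}
Fix $0<\delta<\min(\epsilon,\frac14)$, and put
\begin{equation}
a=\delta/4,\qquad \varrho=|u|^{-\delta}z^a .
\end{equation}
The following statement is proved in Appendices~\ref{app:evol} and~\ref{app:Bondi}. Quantities marked $[h]$ are the linearized Bondi variables of $h$.

\begin{prop}\label{prop:nonlin}
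For large $R$, the development contains a region with coordinates $\{t\ge0,\ u\le-R\}$ in which:
\begin{enumerate}
\item at $t=0$ the coordinates are those of the data, and $g_{0\mu}=\eta_{0\mu}$;
\item $H:=g-\eta=h+O(\varrho/|u|)$;
\item for $z\le\frac1{10}$ the metric has the form \eqref{eq:Bondi}, and
\[
c=c[h]+\frac{C'(u,\theta)}r+O(\varrho/r),\qquad C'=O(|u|^{-\delta}).
\]
\end{enumerate}
\end{prop}

\section{Matching the charges}\label{sec:matching}

We first show that the charges exist on $\scri^+$. We then introduce a surface integral that approximates $\Q^0$ at $t=0$ and $\Q^+$ near $\scri^+$, and compute its change between the two.

\subsection{Existence of the charges on \texorpdfstring{$\scri^+$}{future null infinity}}

In this subsection $z\le\frac1{10}$. By Proposition~\ref{prop:nonlin}, $\beta$ and $rU^A$ tend to zero as $r\to\infty$. The shear is $C=C_0+C'$, and \eqref{eq:rad-beta} gives
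\begin{equation}\label{eq:cbeta}
c=\frac{C+O(z^a)}r,\qquad \beta=-\frac{|C|^2+O(z^a)}{32r^2}.
\end{equation}
Subtract from \eqref{eq:rad-W} its linearization, which $h$ satisfies. The nonlinear terms are $O(1/r)$, and $1/r=O(\varrho)$, so
\[
\pd_r(W_A-W_A[h])=D^BC'_{AB}+O(\varrho).
\]
At $z=\frac1{10}$ we have $W-W[h]=O(r\varrho)$ and $m-m[h]=O(\varrho)$, by Proposition~\ref{prop:nonlin}(2). Integrating outward gives $W_A-W_A[h]=rD^BC'_{AB}+O(r\varrho)$. Hence $W=O(r)$ and
\begin{equation}\label{eq:U}
r^4\pd_rU_A=W_A+O(1),\qquad U_A-U_A[h]=-\frac{D^BC'_{AB}}{2r^2}+O(\varrho/r^2).
\end{equation}
Since $\hat R=2+D^AD^Bc_{AB}+O(r^{-2})$, equation \eqref{eq:rad-m} now reads
\begin{equation}\label{eq:m}
-4\pd_rm=D^AD^Bc_{AB}+r^{-2}\pd_r(r^4D_AU^A)+O(r^{-2}).
\end{equation}
When we subtract its linearization, the terms containing $C'$ cancel and leave $\pd_r(m-m[h])=O(\varrho/r)$. This is integrable, so $M$ exists and
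\begin{equation}\label{eq:MC}
M=M_0+O(|u|^{-\delta}),\qquad C=C_0+O(|u|^{-\delta}).
\end{equation}

Next, integrate \eqref{eq:rad-W} against a conformal Killing field $Y$. The metrics $q$ and $s$ have the same area form, $\pd_rq$ is trace-free with respect to $q$, and $(\Lie_Y-\psi)s=0$. Integration by parts therefore gives
\[
\pd_r\oint Y^AW_A=-2r^4\pd_r\oint\frac{\psi\beta}{r^2}+\frac{r^2}2\oint q^{AC}q^{BD}\,\pd_rq_{AB}\,(\Lie_Y-\psi)(q-s)_{CD}.
\]
Insert \eqref{eq:cbeta} and use $C^{AB}(\Lie_Y-\psi)C_{AB}=\frac12Y^AD_A|C|^2$. Up to $O(z^a/r)$, the first term is $-\frac1{4r}\oint\psi|C|^2$ and the second is $+\frac1{4r}\oint\psi|C|^2$. They cancel, so $\oint Y^AW_A$ has a limit $w[Y]$, and
\begin{equation}\label{eq:w}
\oint Y^AW_A=w[Y]+O(z^a).
\end{equation}
This proves parts (1) and (2) of the theorem on $\scri^+$. By \eqref{eq:MC}, it also gives the limit of $\Q^+[T,0]$. It remains to treat $\Q^+[0,Y]$.

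\subsection{A superpotential and its flux}

Let $\xi$ be the field \eqref{eq:xi} in the coordinates of Proposition~\ref{prop:nonlin}, and put $g_\lambda=\eta+\lambda H$. Define
\begin{equation}\label{eq:K}
\K^{\mu\nu}=\N^{\mu\nu}_\xi[g]-\N_\xi^{\mu\nu}[\eta]+2\xi^{[\mu}\Lambda^{\nu]},\qquad \Lambda^\mu=\int_0^1\Theta^\mu(g_\lambda;H)\,d\lambda .
\end{equation}
This is the surface density of \cite{IW} integrated along a path of metrics, in the manner of \cite{BCo}. Both $g$ and $\eta$ are vacuum metrics and $\Lie_\xi\eta=0$, so
\[
\pd_\nu\K^{\mu\nu}=\Theta^\mu(g;\Lie_\xi g)-\Lie_\xi\Lambda^\mu+\xi^\mu\pd_\nu\Lambda^\nu .
\]
The definition of $\omega$ gives
\[
\Lie_\xi\Theta^\mu(g_\lambda;H)=\pd_\lambda\Theta^\mu(g_\lambda;\Lie_\xi g_\lambda)-\omega^\mu(g_\lambda;H,\lambda\Lie_\xi H).
\]
Integrating this in $\lambda$, and using \eqref{eq:varL} for $\pd_\nu\Lambda^\nu$, we obtain
\begin{equation}\label{eq:divK}
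\pd_\nu\K^{\mu\nu}=\int_0^1\Big[\lambda\,\omega^\mu(g_\lambda;H,\Lie_\xi H)+\xi^\mu\sqrt{-g_\lambda}\,\Ein^{\alpha\beta}[g_\lambda]H_{\alpha\beta}\Big]d\lambda .
\end{equation}
Because $g$ is a vacuum metric, $\Ein[g_\lambda]$ is bounded by a multiple of $|H||\pd^2H|+|\pd H|^2$.

We integrate \eqref{eq:divK} over the cone of constant $u$, from $r=|u|$ to
\[
r_u=|u|^{1+\delta/4}.
\]
On this segment $H=O(|u|^{-1}\log|u|)$ and $H-h=O(|u|^{-1-\delta})$. Each Cartesian derivative gains a factor $|u|^{-1}$, the derivative $\Lie_\xi$ preserves these bounds, and $\xi^u=O(|u|)$. So the $u$ component of \eqref{eq:divK} is $\frac12\omega^u(h,\Lie_\xi h)$, up to an error bounded by a multiple of $r^2|u|^{-3-\delta}\log|u|$. This error integrates to $O(|u|^{-\delta/4}\log|u|)$. By Lemma~\ref{lem:Omega}, extending the integral of $\omega^u(h,\Lie_\xi h)$ to $r=\infty$ changes it by $O(|u|^{-\delta/4})$. With $\sigma=a\delta/4$, we conclude that
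\begin{equation}\label{eq:flux}
\oint_{r=r_u}\K^{ur}-\oint_{t=0}\K^{ur}=\tfrac12\Omega(h,\Lie_\xi h)+O(|u|^{-\sigma})=O(|u|^{-\sigma}).
\end{equation}
The last step is Proposition~\ref{prop:vanish}.

\subsection{Limit along the initial slice}

At $t=0$ we have $H_{0\mu}=0$ and $\pd_tH_{ij}=2K_{ij}$. The parts of \eqref{eq:K} that are linear in $H$ are
\begin{gather*}
\N^{0i}_\xi[g]-\N^{0i}_\xi[\eta]\simeq H_{jj}\pd_i\xi^0-H_{ij}\pd_j\xi^0+\xi^0\pd_tH_{0i}+2K_{ij}\xi^j,\\
\Lambda^i\simeq\pd_jH_{ij}-\pd_iH_{jj}-\pd_tH_{0i},\qquad\Lambda^0\simeq2K_{jj}.
\end{gather*}
So the linear part of $\K^{0i}$ is the bracket in \eqref{eq:ADM}. The quadratic part, evaluated on $h$, is even and does not contribute, by \eqref{eq:parity}. All other terms in $\K^{0i}$ are $O(r^{-2-\delta})$. Therefore
\begin{equation}\label{eq:inner}
\frac1{16\pi}\oint_{t=0}\K^{ur}=\Q^0[\xi]+O(|u|^{-\delta}).
\end{equation}

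\subsection{Limit along \texorpdfstring{$\scri^\pm$}{null infinity}}

On the sphere $r=r_u$ we have $z^a=|u|^{-\sigma}$. We show in Appendix~\ref{app:K} that on this sphere
\begin{equation}\label{eq:KBondi}
\oint\K^{ur}=\oint\Big[Y^AW_A-2r^2\psi\beta+\tfrac18r^3\psi\,c\cdot\pd_rc\Big]
+\frac u2\oint\Big[4\psi m-\frac{W^AD_A\psi}r+2r^2\psi D_AU^A\Big]+O(|u|^{-\sigma}).
\end{equation}
By \eqref{eq:cbeta} and \eqref{eq:w}, the first integral is $w[Y]-\frac1{16}\oint\psi|C|^2+O(z^a)$.

The second integral is multiplied by $u$, so we need it more accurately. The function $\psi$ is an $\ell=1$ harmonic. Hence $D^A\psi$ is a conformal Killing field, and $\oint\psi D^AD^Bc_{AB}=0$. Put $w'=w[D\psi]$, which may be large. Integrating \eqref{eq:w}, \eqref{eq:U} and \eqref{eq:m} from infinity gives, in turn,
\[
\oint W^AD_A\psi=w'+O(1),\qquad
\oint\psi D_AU^A=\frac{w'+O(1)}{3r^3},\qquad
\oint\psi m=\oint\psi M+\frac{w'+O(1)}{12r}.
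\]
The coefficient of $w'/r$ in the second integral is $\frac13-1+\frac23=0$. That term of \eqref{eq:KBondi} is therefore $2u\oint\psi M+O(z)$. Comparing with \eqref{eq:charge}, we find
\begin{equation}\label{eq:outer}
\frac1{16\pi}\oint_{r=r_u}\K^{ur}=\Q^+[0,Y]+O(|u|^{-\sigma}).
\end{equation}
Equations \eqref{eq:flux}, \eqref{eq:inner} and \eqref{eq:outer} give $\Q^+[0,Y]=\Q^0[\xi]+O(|u|^{-\sigma})$. This proves the theorem on $\scri^+$.

To treat $\scri^-$, consider the reflected data
\[
\tilde\gamma_{ij}(\vec x)=\gamma_{ij}(-\vec x),\qquad \tilde K_{ij}(\vec x)=-K_{ij}(-\vec x).
\]
Their future development is the past development of $(\gamma,K)$. By the parity conditions they have the same leading terms, and hence the same $h$, $M_0$ and $C_0$. By \eqref{eq:ADM}, their Lorentz charges are $\tilde\Q^0[\xi]=-\Q^0[\xi]$.

Apply the result just proved to these data. Their retarded coordinates $(\tilde u,\tilde r,\tilde\theta)$ define advanced coordinates $(v,r,\theta)=(-\tilde u,\tilde r,\Upsilon\tilde\theta)$ for the original spacetime. In these coordinates $M^-=\Upsilon^*\tilde M^+$ and $C^-=\Upsilon^*\tilde C^+$, and \eqref{eq:charge} gives
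\[
\Q^-[\Upsilon^*T,\Upsilon^*Y]=\tilde\Q^+[T,0]-\tilde\Q^+[0,Y]\longrightarrow\frac1{4\pi}\oint TM_0+\Q^0[\xi].
\]
This completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\section{Discussion}\label{sec:disc}

We have shown that all BMS charges match across spatial infinity for Regge-Teitelboim data, and that the matched Lorentz charges are the ADM charges. None of the six assumptions listed in the discussion section of \cite{PS} has been imposed on the spacetime. This answers, for these data, the questions raised there about initial data, peeling and $\boldsymbol B_{ab}\neq0$. We have not shown that those six assumptions hold. The matching is proved without them.

\begin{remark}[The class of data]
Any leading terms with the stated parities that solve the linearized constraints can be completed to Regge-Teitelboim data. Following the standard device used in \cite{CS}, add $\phi\,\delta_{ij}$ to the metric and $2\pd_{(i}X_{j)}-\frac12\delta_{ij}\pd_lX^l$ to $K_{ij}$. The constraints become Poisson equations for $\phi$ and $X^i$ whose sources are at least quadratic in the fields. The kernel $|\vec x-\vec y|^{-1}-|\vec x|^{-1}$ takes sources of order $r^{-3-\epsilon}$ to solutions of order $r^{-1-\epsilon}$. For large $R_0$, the equations are therefore solved by a contraction in weighted H\"older spaces.

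Every multipole of $M_0$ and of the magnetic shear $C_0$ occurs. The cases $\ell\le1$ come from $\mathcal W$. For $\ell\ge2$, take $F_{\mu\nu}$ in \eqref{eq:Phi} to be an electric or magnetic trace-free tensor harmonic on the sphere. Then $\Phi[F_{\mu\nu}]$ is a linearized solution with $E_{ij}=-\frac12\pd_t^2\Phi[F_{ij}]$. This is nonzero, because a nonzero symmetric tensor tangent to the sphere cannot have components affine in $\hat x$. By Lemma~\ref{lem:unique}, the corresponding multipole of $M_0$ or $C_0$ is nonzero. When $C_0\ne0$, \eqref{eq:linasym} and \eqref{eq:curv} show that $\boldsymbol B_{ab}\ne0$.
\end{remark}

Some condition on the leading terms is to be expected. Data of the opposite parity give divergent supermomenta already in the linearized theory \cite{Troessaert}, and asymptotically Euclidean data without antipodal symmetry are constructed numerically in \cite{BGIMW}. We have not proved that Definition~\ref{def:RT} is the weakest possible condition. In particular, we do not treat remainders that are merely $o(1/r)$, which the Ashtekar-Hansen definition allows, or matter fields that extend to $i^0$.

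The super-Lorentz charges of \cite{CR2} involve the full angular momentum aspect, which our estimates do not provide. It would be of interest to derive the expansions assumed there from data that have a further term in \eqref{eq:data}. Finally, Theorem~\ref{thm:main} concerns a neighbourhood of $i^0$. To deduce that the total incoming and outgoing fluxes are equal, one must also control the charges at timelike infinity, and this depends on the interior of the data.

\appendix

\section{Evolution near spatial infinity}\label{app:evol}

Let $\sphi$ denote the projection of a tensor $\varphi_{\mu\nu}$ onto the spheres, in Cartesian components. Let $\varphi^\flat$ denote the collection consisting of $\varphi_{nn}=\varphi_{\mu\nu}n^\mu n^\nu$, the projection of $\varphi_{\mu\nu}n^\nu$ onto the spheres, and $\tr\sphi$. Put $\varkappa=r^{-1}|u|^{-\delta}$.

We show that for large $R$ the development contains the region
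\[
\mathcal D=\big\{t\ge0,\ r\ge R,\ u\le-2R+R(R/r)^{2a}\big\},
\]
on which $g=\eta+h+\varphi$ with
\begin{equation}\label{eq:est}
\varphi=O(\varkappa z^{-2a}),\qquad\varphi^\flat=O(\varkappa z^{2a}),\qquad
\sphi=\frac{C'(u,\theta)}r+O(\varkappa z^a),\qquad C'=O(|u|^{-\delta}).
\end{equation}
The method is that of Lindblad and Rodnianski \cite{LR}, with different weights for different components as in \cite{HV,Hintz}. Those works take the $1/r$ term of the data to be Schwarzschild, so we give the argument for the background $h$.

\paragraph*{The reduced equation:}
Put $G=g^{-1}-\eta^{-1}$, and impose the gauge condition
\begin{equation}\label{eq:gauge}
g^{\alpha\beta}\big(\pd_\alpha g_{\beta\mu}-\tfrac12\pd_\mu g_{\alpha\beta}\big)=J_\mu:=\pd^\alpha h_{\alpha\mu}-\tfrac12\pd_\mu\tr h .
\end{equation}
The linearized equation for $h$ is $\Box h_{\mu\nu}=2\pd_{(\mu}J_{\nu)}$. The vacuum equation therefore reduces to
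\begin{equation}\label{eq:reduced}
g^{\alpha\beta}\pd_\alpha\pd_\beta\varphi_{\mu\nu}=-G^{\alpha\beta}\pd_\alpha\pd_\beta h_{\mu\nu}-2\Gamma^\alpha_{\mu\nu}J_\alpha
+2g^{\alpha\beta}g^{\rho\sigma}\big(\pd_\alpha g_{\rho\mu}\pd_\beta g_{\sigma\nu}-\Gamma_{\mu\alpha\rho}\Gamma_{\nu\beta\sigma}\big).
\end{equation}
At $t=0$ set $g_{ij}=\gamma_{ij}$, $\pd_tg_{ij}=2K_{ij}$ and $g_{0\mu}=\eta_{0\mu}$, and determine $\pd_tg_{0\mu}$ from \eqref{eq:gauge}. By \eqref{eq:hdata} and \eqref{eq:reduced}, initially $Z^I\varphi=O(r^{-1-\epsilon})$ and $\pd Z^I\varphi=O(r^{-2-\epsilon})$. By the standard local theory \cite{Ringstrom}, a solution exists and satisfies \eqref{eq:gauge} on $\mathcal D_{t_1}=\mathcal D\cap\{t\le t_1\}$ for some $t_1>0$. It can be continued as long as the norms below stay bounded and the lateral boundary of $\mathcal D$ stays spacelike.

Condition \eqref{eq:gauge} expresses $n^\alpha\pd_u\varphi_{\alpha\mu}-\frac12n_\mu\pd_u\tr\varphi$ in terms of $\gd\varphi$ and $G\,\pd H$. Taking its components in a null frame gives, schematically,
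\begin{equation}\label{eq:flat}
\pd_u\varphi^\flat=\gd\varphi+G\,\pd H .
\end{equation}
In the last term of \eqref{eq:reduced}, replace $g^{-1}$ by $\eta^{-1}$ and $\pd_\alpha g$ by $-n_\alpha\dot\varphi$, where $\dot\varphi=\pd_u\varphi$. With $\dot\varphi_{n\mu}=n^\alpha\dot\varphi_{\alpha\mu}$, the result is
\[
-\dot\varphi_{n\mu}\dot\varphi_{n\nu}+2n_{(\mu}\dot\varphi_{\nu)\alpha}\dot\varphi_n{}^\alpha-\tfrac12n_\mu n_\nu\dot\varphi_{\alpha\beta}\dot\varphi^{\alpha\beta}.
\]
When $\dot\varphi^\flat=0$ this equals $-\frac12n_\mu n_\nu|\pd_u\sphi|^2$. By \eqref{eq:flat}, therefore,
\begin{equation}\label{eq:weaknull}
g^{\alpha\beta}\pd_\alpha\pd_\beta\varphi_{\mu\nu}=-\tfrac12n_\mu n_\nu|\pd_u\sphi|^2+\mathcal R_{\mu\nu}.
\end{equation}
Here $\mathcal R$ is a sum of terms of the forms $\pd\varphi\,\gd\varphi$, $\pd h\,\pd H$, $H\,\pd^2h$ and $H\,\pd H\,\pd H$, with coefficients smooth in $H$ and $\hat x$.

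Write $\D\phi=(u\pd_u\phi,\ z^{1/2}r\gd\phi)$. Then $|u||\pd\phi|\lesssim|\D\phi|$ and $|u||\gd\phi|\le z^{1/2}|\D\phi|$. The projection onto the spheres annihilates $n_\mu n_\nu$ and depends only on $\hat x$. Projecting \eqref{eq:weaknull} thus gives, schematically,
\begin{equation}\label{eq:proj}
r|u|\,g^{\alpha\beta}\pd_\alpha\pd_\beta\sphi=r|u|\mathcal R+(z^{1/2}+G)\,\D\varphi+z\varphi .
\end{equation}

\paragraph*{The energy estimate:}
On $\mathcal D_{t_1}$, use the measure $d\mu=(|u|r)^{-1}du\,dr\,d^2\theta$, where $d^2\theta$ is the area element of the unit sphere. Define
\[
\|\phi\|_b=\big\|\varkappa^{-1}z^b\phi\big\|_{L^2(d\mu)},\qquad
[\phi]_b=\|\phi\|_b+\|\D\phi\|_b+\sup_{t\le t_1}\Big(\int|u|^{1+2\delta}z^{2b}|\pd\phi|^2d^3x\Big)^{1/2}.
\]
Let $I(\phi)^2=\int_{t=0}(r^{2\delta-1}|\phi|^2+r^{2\delta+1}|\pd\phi|^2)\,d^3x$. Since $\delta<\epsilon$, the numbers $I(Z^I\varphi)$ are bounded independently of $R$. Integration in $u$ at fixed $r$, starting from $t=0$, gives for $b>-\delta$ the Hardy inequality
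\begin{equation}\label{eq:Hardy}
\|\phi\|_b\lesssim\|u\pd_u\phi\|_b+I(\phi).
\end{equation}
It also gives the pointwise version: if $u\pd_u\phi=O(\varkappa z^{-b})$, and initially $\phi=O(r^{-1-\delta})$, then $\phi=O(\varkappa z^{-b})$.

Suppose that the lateral boundary is spacelike and that, for a small constant $\varepsilon$,
\begin{equation}\label{eq:small}
|G_{nn}|+|ZG_{nn}|\le\varepsilon z,\qquad|G|+|ZG|\le\varepsilon z^{1/2}.
\end{equation}
We claim that for $b\in\{a,2a\}$, with a constant independent of $R$ and $t_1$,
\begin{equation}\label{eq:energy}
[\phi]_b\lesssim I(\phi)+\big\|r|u|\,g^{\alpha\beta}\pd_\alpha\pd_\beta\phi\big\|_b .
\end{equation}
To prove this, use the multiplier $\mathsf w\,\pd_t\phi$ with $\mathsf w=|u|^{1+2\delta}z^{2b}$. The weight decreases in both null directions:
\[
\pd_r\mathsf w=-2b\,\mathsf w/r,\qquad(2\pd_u-\pd_r)\mathsf w\le-2\mathsf w/|u| .
\]
The flat energy identity therefore has a bulk term bounded below by a positive multiple of
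\[
\int\mathsf w\big(r^{-1}|\pd\phi|^2+|u|^{-1}|\gd\phi|^2\big)d^4x\simeq\|\D\phi\|_b^2 .
\]
The additional bulk terms due to $G$ are bounded pointwise by a multiple of
\[
\mathsf w\sum_{|I|\le1}\Big(|u|^{-1}|Z^IG_{nn}||\pd\phi|^2+|u|^{-1}|Z^IG||\pd\phi||\gd\phi|+r^{-1}|Z^IG||\pd\phi|^2\Big),
\]
and are absorbed by \eqref{eq:small}. The lateral boundary term has the favourable sign because $\pd_t$ is timelike. The Cauchy-Schwarz inequality and \eqref{eq:Hardy} now give \eqref{eq:energy}.

\paragraph*{The continuity argument:}
Fix $N\ge10$, and put
\[
X=\sum_{|I|\le N}[Z^I\varphi]_{2a},\qquad X'=\sum_{|I|\le N}[Z^I\sphi]_a .
\]
Assume that $X,X'\le A$. Constants written $C_A$, and those in the $O$ symbols, may depend on $A$ but not on $R$ or $t_1$. Apply the Sobolev inequality in the variables $(\log|u|,\theta)$ on each time slice, and then the pointwise version of \eqref{eq:Hardy}. For up to $N-3$ vector fields we obtain
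\[
\varphi,\ \D\varphi=O(\varkappa z^{-2a}),\qquad\sphi,\ \D\sphi=O(\varkappa z^{-a}).
\]
In particular $H$, $r\pd h$ and $r^2\pd^2h$ are $O(r^{-3/4})$, and $r^{-3/4}\le R^{-3/4}z^{3/4}$. In every product below, at most one factor carries more than $N-3$ vector fields. We estimate that factor in $L^2$ and the others pointwise.

In \eqref{eq:flat} multiplied by $u$, each term that contains $\varphi$ gains a factor $z^{1/2}$. The remaining term satisfies
\begin{equation}\label{eq:hh}
|u|\,h\,\pd h=O\big(\varkappa\,z^{1+\delta}r^{\delta-1}\log^2r\big).
\end{equation}
We have $4a\le\frac12$ and $2a<\delta$, so \eqref{eq:Hardy} applies with $b=-2a$. Using the vector fields that commute with $u\pd_u$, we get
\[
\varphi^\flat=O(\varkappa z^{2a}),\qquad\|Z^I\varphi^\flat\|_{-2a}\le C_A\quad(|I|\le N).
\]

Let $\mathsf g$ stand for $z^{-1}G_{nn}$ or a component of $G$. Now $G_{nn}=-h_{nn}-\varphi_{nn}+O(H^2)$, $h_{nn}=0$ for $z\le\frac14$, and $z^{-1}\varkappa=|u|^{-1-\delta}$. Hence
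\begin{equation}\label{eq:coef}
\|z^{-2a}Z^I\mathsf g\|_{L^\infty}\le C_AR^{-1/2}\quad(|I|\le N-3),\qquad
\|z^{-2a}Z^I\mathsf g\|_{L^2(d\mu)}\le C_AR^{-1/2}\quad(|I|\le N).
\end{equation}
For large $R$ the conditions \eqref{eq:small} hold. The lateral boundary is a level set of $u-R(R/r)^{2a}$. The squared norm of the gradient of this function is $-4a(R/r)^{1+2a}(1+o(1))+4a^2(R/r)^{2+4a}(1+o(1))+G_{nn}$ as $R\to\infty$. On the boundary $z\simeq R/r$, so this is negative by \eqref{eq:coef}, and the boundary is spacelike.

Commute \eqref{eq:weaknull} and \eqref{eq:proj} with up to $N$ Lorentz and scaling generators. Their commutators with $\Box$ are constant multiples of $\Box$. Substituting $\pd_\mu=-n_\mu\pd_u+\gd_\mu$ shows that $r|u|G^{\alpha\beta}\pd_\alpha\pd_\beta\phi$ is a sum of terms $\mathsf g\,Z\D\phi$ and $\mathsf g\,\D\phi$, with coefficients that are $O(1)$. The commutator terms are therefore of the form
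\[
Z^J\mathsf g\cdot\D Z^L\phi\quad\text{or}\quad Z^J\mathsf g\cdot Z^L\phi,\qquad|J|,|L|\le N,\quad|J|+|L|\le N+1 .
\]
By \eqref{eq:coef}, they contribute at most $C_AR^{-1/2}$ to \eqref{eq:energy}. This holds for $\phi=\varphi$ with $b=2a$, and for $\phi=\sphi$ with $b=a$.

Next we estimate the sources. The first one is
\[
r|u||\pd_u\sphi|^2=|u|^{-1-\delta}\varkappa^{-1}|u\pd_u\sphi|^2 .
\]
Its $Z$ derivatives are bounded by $C_AR^{-1}$ in $\|\cdot\|_{2a}$; this is the reason for using two weights. In $r|u|\mathcal R$, the term $r|u|\,\pd\varphi\,\gd\varphi$ has the same form, with $\D\varphi$ in place of $u\pd_u\sphi$ and an extra factor $z^{1/2}$. The terms that contain only $h$ obey the bound \eqref{eq:hh}. All other terms gain a factor $O(r^{-3/4})$. Since $5a\le\frac12$, we obtain
\[
\|Z^I(r|u|\mathcal R)\|_{-a}\le C_AR^{-1/2},\qquad r|u|\mathcal R=O(\varkappa z^a).
\]
The $Z$ derivatives of the linear terms $z^{1/2}\D\varphi+z\varphi$ in \eqref{eq:proj} are bounded in $\|\cdot\|_a$ by a fixed multiple of $X$.

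The estimate \eqref{eq:energy} now gives, with $C_*$ independent of $A$, $R$ and $t_1$,
\[
X\le C_*+C_AR^{-1/2},\qquad X'\le C_*(1+X)+C_AR^{-1/2}.
\]
Choose first $A$ and then $R$ large. Then $X,X'\le A/2$, so the solution extends to all of $\mathcal D$. This proves the first two estimates in \eqref{eq:est}.

\paragraph*{The radiation field:}
By \eqref{eq:proj} and \eqref{eq:coef}, $r|u|\Box\sphi=O(\varkappa z^a)$. We also have
\[
r\Box\phi=(-2\pd_u\pd_r+\pd_r^2+r^{-2}D^2)(r\phi),
\]
so $u\pd_u\pd_r(r\sphi)=O(\varkappa z^a)$. The pointwise version of \eqref{eq:Hardy} gives $\pd_r(r\sphi)=O(\varkappa z^a)$. Integrating in $r$ gives the rest of \eqref{eq:est}. The limit $C'$ is trace-free, because $\tr\sphi$ is part of $\varphi^\flat$.

\section{Construction of Bondi-Sachs coordinates}\label{app:Bondi}

Here we deduce Proposition~\ref{prop:nonlin} from \eqref{eq:est}. For $z\le\frac14$ the field $h$ is in Bondi gauge, so
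\[
g^{uu}=O(\varrho/r),\qquad g^{uA}=O(\varrho/r^2),\qquad G=O(r^{-1}z^{-2a}).
\]
Divide all lengths by a large number $L$, and consider the region $-4\le u\le-1$, $r\ge16$. With $\varepsilon=L^{-1-\delta}$, the first two bounds become $g^{uu}=O(\varepsilon r^{-1-a})$ and $g^{uA}=O(\varepsilon r^{-2-a})$.

Write $y=(u,\theta^A)$ and $p=(p_u,p_A)$. For small $p$, the covector
\[
\alpha=(1+p_u)\,du+p_A\,d\theta^A+p_r\,dr
\]
is null for a unique small $p_r=\mathcal H(r,y,p)$. Solving the quadratic equation shows that $\mathcal H$ is a bounded smooth factor times
\[
g^{uu}(1+p_u)^2+2g^{uA}(1+p_u)p_A+g^{AB}p_Ap_B .
\]
Thus $\mathcal H$ and its derivatives in $(y,p)$ are $O(r^{-1-a})$. At $p=0$, both $\mathcal H$ and $\pd_p\mathcal H$ are $O(\varepsilon r^{-1-a})$. Also, $\pd\mathcal H/\pd p_A=O(\varepsilon r^{-2-a}+r^{-2}|p|)$.

Null geodesics obey
\[
dy/dr=-\pd_p\mathcal H,\qquad dp/dr=\pd_y\mathcal H .
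\]
In the variable $r^{-a}$, these are differential equations on a finite interval, with right sides bounded in $C^k$. So for each $y'=(u',\theta')$ there is a unique solution with $(y,p)\to(y',0)$ as $r\to\infty$. Gr\"onwall's inequality, applied to the equations and to their derivatives in $y'$, gives $y-y'=O(\varepsilon r^{-a})$ and $p=O(\varepsilon r^{-a})$. The equation for $\theta$ then gives $\theta-\theta'=O(\varepsilon r^{-1-a})$.

For large $L$ we can therefore use $(u',r,\theta')$ as coordinates. The form $\alpha$ annihilates the tangent to the geodesics. By the geodesic equations, so does $d\alpha$, and hence $\alpha$ is Lie transported along them. It tends to $du'$ at infinity, so $\alpha=du'$. Thus $u'$ is an optical function and $\theta'$ is constant on the generators of its level sets. By uniqueness, the constructions for different $L$ agree. In the original units,
\[
u'-u=O(\varrho),\qquad\theta'-\theta=O(\varrho/r).
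\]

By these bounds and \eqref{eq:est}, the metric induced on a sphere of constant $u'$ and $r$, in the coordinates $\theta'$, is
\[
r^2\big[s+c[h]+C'/r+O(\varrho/r)\big].
\]
Both $c[h]$ and $C'$ are trace-free, so the area radius is $r'=r+O(\varrho)$. The coordinates $(u',r',\theta')$ are Bondi-Sachs coordinates, and part (3) of the proposition holds in them.

The associated Cartesian coordinates are $x'=x+\zeta$ with $\zeta=O(\varrho)$. Multiply $\zeta$ by a function of $z$ that equals $1$ for $z\le\frac18$ and is supported in $z<\frac14$. This defines coordinates on the whole region that are unchanged near $t=0$, which gives part (1). The metric changes by $O(\pd\zeta)=O(\varrho/|u|)$. Since also $\varphi=O(\varrho/|u|)$, part (2) follows after increasing $R$.

\section{The superpotential in Bondi-Sachs coordinates}\label{app:K}

For the metric \eqref{eq:Bondi}, $\sqrt{-g}=r^2e^{2\beta}$, and the nonzero components of the inverse are
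\[
g^{ur}=-e^{-2\beta},\qquad g^{rr}=(1-2m/r)e^{-2\beta},\qquad g^{rA}=-U^Ae^{-2\beta},\qquad g^{AB}=r^{-2}q^{AB}.
\]
Writing $\delta g^{\mu\nu}$ for the variation of the inverse metric, we have
\[
\Theta^\mu=-\pd_\nu(\sqrt{-g}\,\delta g^{\mu\nu})-\sqrt{-g}\,\Gamma^\mu_{\alpha\beta}\delta g^{\alpha\beta}-2\sqrt{-g}\,g^{\mu\nu}\pd_\nu\delta\log\sqrt{-g}.
\]
For variations within the Bondi-Sachs form, $\Gamma^u_{\alpha\beta}\delta g^{\alpha\beta}=\frac12e^{-2\beta}\pd_rq_{AB}\,\delta q^{AB}$. Therefore
\begin{equation}\label{eq:Thetau}
\Theta^u=2r^2\pd_r\delta\beta-4r\,\delta\beta-\tfrac12r^2\pd_rq_{AB}\,\delta q^{AB}.
\end{equation}
At $g=\eta$, the same formula gives
\begin{equation}\label{eq:Thetar}
\Theta^r=2r^2(\pd_u-\pd_r)\delta\beta+4r\,\delta\beta+2\pd_r(r\,\delta m)+r^2D_A\delta U^A .
\end{equation}
Next, put $F_{\mu\nu}=\pd_\mu\xi_\nu-\pd_\nu\xi_\mu$, with indices lowered by $g$. Then $\N^{ur}_\xi=r^2e^{-2\beta}(F_{ur}+U^AF_{Ar})$. For the field \eqref{eq:xi} this gives, exactly,
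\begin{align}
\N^{ur}_\xi[g]-\N^{ur}_\xi[\eta]={}&W_A(\xi^A-fU^A)-r^2U^AD_Af-2r^2f\,\pd_r(m/r)\notag\\
&-2r^2f(\pd_u+U^AD_A)\beta+2r^2\big(f+\xi^r-2fm/r\big)\pd_r\beta .\label{eq:Komar}
\end{align}

On the sphere $r=r_u$, two kinds of terms in $\K^{ur}$ are negligible.
\begin{enumerate}
\item Cubic terms are bounded by a multiple of $r^3|u|^{-4}=|u|^{3\delta/4-1}$.
\item Quadratic terms with a factor $f$ are bounded by a multiple of $|u|r^2(|H||\pd H|+|H|^2/r)$. Here $h=O(1/r)$, $\pd h=O(r^{-2})$ and $H-h=O(|u|^{-1-\delta})$, so these terms are $O(z+|u|^{-\delta/2})$.
\end{enumerate}
Both are $O(|u|^{-\sigma})$.

Up to cubic terms, $\Lambda^\mu$ is unchanged if we replace $g_\lambda$ by the path of Bondi-Sachs metrics with variables $\lambda(\beta,U,m,c)$. Indeed, the linear term of $\Theta$ integrates to an expression that depends only on the endpoints, and the two paths agree to first order in $H$. By \eqref{eq:Thetau}, we may then take
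\[
\Lambda^u=2r^2\pd_r\beta-4r\beta+\tfrac14r^2c\cdot\pd_rc .
\]
Since $\Lambda^r$ is multiplied by $f$, we may take it to be \eqref{eq:Thetar} with the symbols $\delta$ removed.

Now add $f\Lambda^r-\xi^r\Lambda^u$ to \eqref{eq:Komar}, and use $f+\xi^r=-\frac r2\psi$. The derivatives of $\beta$ and $m$ cancel. Up to negligible terms, we are left with
\[
\K^{ur}=W_A\big(Y^A-r^{-1}D^Af\big)+4fm+r^2\big(fD_AU^A-U^AD_Af\big)-2r^2\psi\beta+\tfrac18r^3\psi\,c\cdot\pd_rc .
\]
Integrating over the sphere, with $f=\frac u2\psi$, gives \eqref{eq:KBondi}.

\end{document}
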